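# A reset letter and a cycle: a short proof that conjunctive queries with negation are undecidable over DL-Lite_core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcinkowski and Ostropolski-Nalewaja proved that entailment over DL-Lite_core ontologies is undecidable for conjunctive queries with inequalities and for conjunctive queries with safe negation. We give one short proof of both theorems, directly from the word problem for semigroups. An extra letter ties every relevant violation of a rewriting rule to a single constant, and a directed cycle through that constant turns a union of queries into a conjunction. The versions for unions, for finite models and for the open-world semantics follow in a few lines each.

## 1. The theorem

Structures are directed graphs whose edges are labelled by binary predicates, called *roles*. Vertices may carry unary predicates. A *concept* is a unary predicate, or $\exists R$ (the vertices with an outgoing $R$-edge), or $\exists R^-$ (those with an incoming $R$-edge).

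A *DL-Lite_core ontology* $\mathcal O$ is a finite set of facts about constants, inclusions $B\sqsubseteq B'$ between concepts, and disjointness axioms $B\sqsubseteq\neg B'$. It *entails* a sentence if the sentence holds in all its models. Two assumptions may be placed on models.

- **UNA** (unique name assumption): distinct constants denote distinct vertices.
- **PCWA** (partial closed world assumption): every true fact that involves only constants of $\mathcal O$ is listed in $\mathcal O$.

A *conjunctive query* (CQ) is an existentially quantified conjunction of atoms. A CQ *with inequalities* may also contain literals $x\ne y$. A CQ *with safe negation* may contain negated atoms, provided each variable occurs in a positive atom. A query is *Boolean* if it has no free variables.

**Theorem** ([9, Theorems 1 and 2]). *It is undecidable whether a given DL-Lite_core ontology entails a given Boolean CQ*

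- **(A)** *with inequalities, under UNA;*
- **(B)** *with safe negation, under PCWA (with or without UNA).*

*Both statements hold for ontologies without disjointness axioms and queries without constants.*

### Previous work

Undecidability was known for unions of such queries over DL-Lite_core [5], and for single queries when the ontology may also contain role inclusions [6]. Marcinkowski and Ostropolski-Nalewaja proved the theorem above in [9]. In [10] they proved (B) without PCWA, using disjointness axioms.

Each of these three proofs encodes a word problem as a union of CQs. It then takes the conjunction of the disjuncts, puts one decoy match too few into the ontology, and uses further negative literals to keep the matches apart. By the pigeonhole principle, one match must be genuine.

The difficulty is that a model may glue its genuine part to the decoys. In [9] this requires, separately for (A) and (B), an extra family of subqueries and a three-case analysis of models ("dirty" or "soiled", then perfect, then imperfect). In [10] it requires a family of "too close" roles controlled by disjointness axioms.

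### What is new

The contribution is a proof in which this difficulty does not arise. We select the genuine match using **positive atoms only**. Our query never asks two matches to be apart, so gluing is harmless. This has three consequences.

- There is no classification of models, and no need to determine how subqueries can match inside decoys.
- One argument proves (A) and (B).
- For $k$ equations over $m$ letters, the query has at most $2k+m$ negative literals. The queries of [9] have $\Omega((k+m)^2)$.

We keep from [9] the use of path queries to detect violated rules, and the Cayley graph as a countermodel.

Replacing a disjunction by decoy matches and a selector stored in the data is an established technique; see [2] and [1, Proposition 9], and compare the use of role inclusions in [6]. In [1], the ontology propagates a tag that identifies genuine atoms. DL-Lite_core cannot propagate an edge to a constant. Our observation is that the rewriting rules $H\to SH$ do so, and that the query can enforce them exactly as it enforces all the other rules. The role $H$ is a relative of the role $T$ of [9], which is used there to detect contact with the decoys.

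## 2. The proof

We reduce from the word problem for semigroups. An instance consists of a finite alphabet $\Sigma$, nonempty words $l,r\in\Sigma^*$, and a finite set $\Pi$ of rules $u\to w$ between distinct nonempty words, such that $w\to u$ is in $\Pi$ whenever $u\to w$ is. Write $l\approx r$ if $r$ is obtained from $l$ by finitely many steps $puq\to pwq$, where $p,q\in\Sigma^*$ and $u\to w$ is in $\Pi$. Whether $l\approx r$ is undecidable [8, 11]. This is the only result used in this section.

### Step 1. A union of queries at one constant

Add a *reset letter* $H$, and regard the letters of $\Gamma=\Sigma\cup\{H\}$ as roles. The intended meaning of $H$ is "return to the constant $a$". Let $\mathcal O_0$ consist of

$$H(a,a),\qquad \exists H\sqsubseteq\exists S,\qquad \exists S^-\sqsubseteq\exists H\qquad(S\in\Sigma).$$

From now on, the *rules* are those of $\Pi$ together with

$$H\to SH\qquad(S\in\Sigma).$$

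Number them $1,\dots,n$. Each has the form $u\to vR$, with $u$ nonempty, $v\in\Sigma^*$ and $R\in\Gamma$.

For a word $w$, let $w(x,y)$ be the CQ saying that a path labelled $w$ leads from $x$ to $y$. Its inner variables are fresh. If $w$ is empty, $y$ is taken to be the same variable as $x$. For $R\in\Gamma$ put

$$\overline R(y',y)=\begin{cases}\exists y''\,\big(R(y',y'')\wedge y''\neq y\big)&\text{in case (A)},\\ \neg R(y',y)&\text{in case (B)}.\end{cases}$$

In both cases the following are immediate.

- **(i)** If $s$ has an $R$-successor and $\overline R(s,t)$ is false, then $R(s,t)$ holds.
- **(ii)** If $t$ is the unique $R$-successor of $s$, then $\overline R(s,t)$ is false.

Define

$$\varphi_0(z)=\exists y\;\big(l(z,y)\wedge r(z,y)\big),$$

and, if rule $i$ is $u\to vR$,

$$\varphi_i(z)=\exists x,y,y'\;\big(H(x,z)\wedge u(x,y)\wedge v(x,y')\wedge\overline R(y',y)\big).$$

Informally, $\varphi_i(z)$ says that rule $i$ is violated at a vertex that resets to $z$. The positive atoms of each of $\varphi_0,\dots,\varphi_n$ form a connected graph on all its variables. In particular, the negation in case (B) is safe.

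**Lemma 1.** *If $l\approx r$, then every model of $\mathcal O_0$ satisfies $\varphi_i(a)$ for some $i\in\{0,\dots,n\}$.*

*Proof.* Suppose that $\varphi_1(a),\dots,\varphi_n(a)$ are false in a model. We show that $\varphi_0(a)$ is true.

Call a vertex $x$ *marked* if $H(x,a)$ holds. By the inclusions, every vertex reached from a marked vertex by a possibly empty $\Sigma$-path has an $R$-successor for every $R\in\Gamma$. So by (i), every rule $u\to vR$ satisfies:

$$\text{if $x$ is marked, $u(x,y)$ and $v(x,y')$, then $R(y',y)$.}\tag{$*$}$$

For the rule $H\to SH$ and $y=a$, this says that all $S$-successors of a marked vertex are marked. Since $a$ is marked, so is every vertex on a $\Sigma$-path from $a$.

Choose $b$ with $l(a,b)$. Suppose that a path from $a$ to $b$ is labelled $puq\in\Sigma^*$, and that $u\to vR$ is in $\Pi$. Let the $u$-segment run from $x$ to $y$. As $x$ is marked, there is $y'$ with $v(x,y')$, and $(*)$ gives $R(y',y)$. Hence some path from $a$ to $b$ is labelled $pvRq$. Following a derivation from $l$ to $r$, we obtain $r(a,b)$. ∎

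**Lemma 2.** *If $l\not\approx r$, then $\mathcal O_0$ has a model $G$ in which $\varphi_0(a),\dots,\varphi_n(a)$ are all false and the only loop at $a$ is $H(a,a)$.*

*Proof.* The vertices of $G$ are the elements of the monoid $\Sigma^*/{\approx}$, and $a$ is its identity. Each vertex $[w]$ has an $S$-edge to $[wS]$ for each $S\in\Sigma$, and an $H$-edge to $a$.

Every letter of $\Gamma$ is then a total function, so $G$ is a model of $\mathcal O_0$. The two sides of each rule define the same function, so $\varphi_1(a),\dots,\varphi_n(a)$ are false by (ii). The formula $\varphi_0(a)$ is false because $[l]\ne[r]$. No rule applies to the empty word, so $[S]\neq a$ for all $S\in\Sigma$. ∎

### Step 2. From the union to one query

Take a new role $N$, and put

$$Q=\exists z_0,\dots,z_n\;\Big(\bigwedge_{i=0}^{n-1}N(z_i,z_{i+1})\;\wedge\;\bigwedge_{i=0}^{n}\varphi_i(z_i)\Big).$$

In prenex form, this is a Boolean CQ of the required kind. Obtain $\mathcal O$ from $\mathcal O_0$ by adding two groups of facts.

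- **The cycle.** Let $a_0=a$, and let $a_1,\dots,a_n$ be new constants. Add $N(a_j,a_{j+1})$ for all $j$, with indices modulo $n+1$.
- **The decoys.** For each $j\in\{1,\dots,n\}$ and $i\in\{0,\dots,n\}$, add a copy of the positive atoms of $\varphi_i(a_j)$, with a fresh constant for each quantified variable.

*Every model of $\mathcal O$ satisfies $\varphi_i(a_j)$ for all $i$ and all $j\ne0$.* To see this, we need only check the negative literal of each decoy. In case (A) it holds by UNA. In case (B) it holds by PCWA, because $R(y',y)$ is not one of the positive atoms. Indeed, the only positive atom entering $y$ is the last edge of the $u$-path. That edge could be $R(y',y)$ only if $v$ were empty and $u=R$, whereas the two sides of a rule are distinct.

**If $l\approx r$, then $\mathcal O$ entails $Q$.** In any model, Lemma 1 gives an index $t$ such that $\varphi_t(a_0)$ holds. Rotate the cycle: put $z_i=a_{i-t}$. The $N$-atoms hold, and so does $\varphi_t(z_t)$. Every other $\varphi_i(z_i)$ is satisfied by a decoy.

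**If $l\not\approx r$, then $\mathcal O$ does not entail $Q$.** Extend the structure $G$ of Lemma 2 as follows. Add the constants other than $a$ as distinct new vertices, and add the facts of $\mathcal O$. Add one more vertex $\omega$. Give every vertex outside $G$, including $\omega$, an $R$-edge to $\omega$ for each $R\in\Gamma$.

The inclusions hold in $G$, and they hold at the new vertices because these have successors for all letters. So the result is a model of $\mathcal O$. It satisfies UNA. It also satisfies PCWA, because $\omega$ is unnamed and the only edge of $G$ between named vertices is $H(a,a)$.

Suppose that $Q$ holds in this model. The only $N$-edges are those of the cycle, so $z_0,\dots,z_n$ visit all $n+1$ of its vertices. Thus $z_t=a$ for some $t$. The query $\varphi_t$ is connected and uses only roles in $\Gamma$, and we added no $\Gamma$-edge incident to a vertex of $G$. Hence $\varphi_t(a)$ holds in $G$, contradicting Lemma 2.

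Since $\mathcal O$ and $Q$ are computable from $(\Sigma,\Pi,l,r)$, both parts of the theorem follow. ∎

## 3. The other versions

This section is not needed for the theorem. It recovers the remaining results of [9] and the main result of [10].

**Corollary 1** ([9, Theorems 3 and 4]). *Entailment of unions of Boolean CQs with inequalities, or with safe negation, is undecidable over DL-Lite_core without disjointness axioms, whether or not UNA or PCWA is assumed.*

*Proof.* Take $\mathcal O_0$ and the union $\bigvee_{i=0}^n\exists z\,(H(z,z)\wedge\varphi_i(z))$. Lemma 1 uses neither assumption. The model $G$ of Lemma 2 satisfies both, and $a$ is its only vertex with an $H$-loop. ∎

**Corollary 2** (for safe negation, [10, Theorem 1]). *If disjointness axioms are allowed, then (A) holds without UNA, and (B) holds without PCWA, with or without UNA.*

*Proof.* The assumptions were used only to make the negative literals of the decoys true. We enforce these literals by disjointness instead.

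For (A), take new unary predicates $B,B'$ and add $B\sqsubseteq\neg B'$. In each decoy with literal $y''\ne y$, assert $B$ of the constant for $y$ and $B'$ of the constant for $y''$.

For (B), we follow [10] in making the two sides of each rule end in different letters and then forbidding incoming edges. Replace each rule $u\to vR$ by the two rules

$$u\to X,\qquad X\to vR,$$

where $X$ is a new letter of $\Gamma$ used only for this rule.

Lemma 1 still holds. In case (B), property $(*)$ for a new rule is just the falsity of its query at $a$, and $(*)$ for the two new rules implies $(*)$ for the old one. In $G$, let $X$ be the function defined by $u$. Then all $\varphi_i(a)$ are still false there. The clause about loops in Lemma 2 was needed only for PCWA.

Consider now a decoy with literal $\neg P(y',y)$. The only edge into the constant for $y$ has a label other than $P$. Assert a new unary predicate $B_P$ of that constant, and add $B_P\sqsubseteq\neg\exists P^-$.

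In both cases, the negative literals of the decoys now hold in every model. In the countermodel, let the new unary predicates hold only where asserted. The new axioms are satisfied, because the countermodel keeps constants distinct and has no edges into decoy constants beyond the listed facts. ∎

**Corollary 3** (compare the last section of [9]). *The theorem and both corollaries also hold for entailment over finite models.*

*Proof.* As in [9], we use the following theorem [3, 4]: no decidable set contains every instance with $l\approx r$ and excludes every instance for which some interpretation of the letters in a finite semigroup satisfies $\Pi$ and makes $l\ne r$.

For an instance of the first kind, the query holds in all models, and hence in all finite ones. For an instance of the second kind, adjoin a new identity to the finite semigroup, and use this monoid in place of $\Sigma^*/{\approx}$ in Lemma 2. No letter is interpreted as the identity, so the conclusions of that lemma hold. The resulting countermodel is finite. A decision procedure for finite entailment would therefore separate the two kinds of instance. ∎

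For background on DL-Lite, see [7].
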